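\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}


\begin{document}

\title[Meromorphic differentials and the top degree of the DR cycle]{Hodge integrals over strata of meromorphic differentials and the top degree of the DR cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BRS25}, Blot, Rossi and Sauvaget proved that the Hodge integrals defining the hierarchy of meromorphic differentials are obtained from the top degree part of the corresponding integrals over the untwisted Double Ramification (DR) cycle by replacing powers with falling factorials. We give a short proof of this theorem which uses no integrable hierarchy and evaluates no intersection number. The two integrals are polynomials with the same top degree part, and the residue theorem supplies exactly enough zeros to recover the first one from that part. The same argument proves the extension to other Cohomological Field Theories (CohFTs) that these authors expected.
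\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{Strata of differentials and double ramification cycles.}

We work with rational cohomology on the moduli space $\Mbar_{g,N}$ of stable curves, with $2g-2+N>0$ and markings $x_0,\dots,x_{N-1}$. Given integers $m_0,\dots,m_{N-1}$ of sum $2g-2$, consider the smooth curves that carry a meromorphic differential with divisor $\sum m_ix_i$. The closure of their locus, as well as its fundamental class, is written
\[
\Hbar_g(m_0,\dots,m_{N-1}).
\]
For $k\in\ZZ$ and $A\in\ZZ^N$ of sum $k(2g-2+N)$, let $\mathrm{P}_g^{g,k}(A)\in H^{2g}(\Mbar_{g,N})$ be Pixton's class \cite[Section 1.1]{JPPZ17}. The \emph{untwisted} and \emph{twisted DR cycles} are its cases $k=0$ and $k=1$:
\begin{align*}
\DR_g(a_0,\dots,a_{N-1})&=2^{-g}\,\mathrm{P}_g^{g,0}(a_0,\dots,a_{N-1}), && \textstyle\sum a_i=0,\\
\DR^1_g(m_0,\dots,m_{N-1})&=2^{-g}\,\mathrm{P}_g^{g,1}(m_0+1,\dots,m_{N-1}+1), && \textstyle\sum m_i=2g-2.
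\end{align*}
The first line is the main theorem of \cite{JPPZ17}, and the second is a definition. We integrate over these cycles the cotangent class $\psi_0$ at $x_0$ and the Chern classes $\lambda_j$ of the Hodge bundle, which we collect in $\Lambda(\mu)=\sum_{j=0}^g\mu^j\lambda_j$.

For $m\in\ZZ^n$ and $s\in\ZZ_{\geq0}^n$, we put $|m|=\sum m_i$, $s!=\prod s_i!$, and
\[
m^s=\prod_{i=1}^n m_i^{s_i},\qquad m^{\underline{s}}=\prod_{i=1}^n m_i(m_i-1)\cdots(m_i-s_i+1).
\]
The \emph{falling factorial} $m^{\underline{s}}$ equals $m^s$ up to terms of lower degree. Hence the $m^{\underline{s}}$ with $|s|\leq q$ form a basis of the polynomials of degree at most $q$. Degree always means total degree, and a polynomial of negative degree is zero.

\subsubsection{Previous work.}

Blot and Rossi \cite{BR24} attached to every CohFT a quantum integrable hierarchy built from the strata $\Hbar_g(-1,m,2g-1-|m|)$. For the trivial CohFT, they identified it with the top degree part of the quantum DR hierarchy \cite{Bur15,BR16}. Blot, Rossi and Sauvaget \cite{BRS25} did the same for the Hodge CohFT. Their result is Theorem~\ref{thm:main} below.

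Their proof, the only one we know of, has three stages. First, the integrals over strata are shown to be polynomial, using the polynomiality of the DR cycle and its expression as a sum over star graphs. Second, the quantum integrability of both hierarchies and a reconstruction lemma \cite[Lemma 8.1]{BR24} reduce the theorem to the comparison of one Hamiltonian. Third, this Hamiltonian is computed on both sides. On the side of differentials, the computation requires the splitting formula of \cite{CSS21}, Hain's formula, Faber's socle intersection numbers and an identity of Dilcher on Bernoulli numbers.

\subsubsection{Present work.}

We show that the second and third stages can be replaced by a few lines of interpolation. This rests on two observations.
\begin{enumerate}
\item The top degree parts of the two integrals can be compared without being computed. The twisted DR polynomial is a translate of the untwisted one, and the nontrivial star graphs only contribute in lower degree.
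\item By the residue theorem, the stratum is empty at all lattice points of the simplex $m_i\geq0$, $|m|\leq 2g-1$. A polynomial vanishes at these points exactly when it involves no falling factorial of degree less than $2g$.
\end{enumerate}
Both have precursors. The dimension count on star graphs in Section~\ref{sec:stars} is that of \cite[Lemma 7.1]{BR24} and \cite[Lemma 2.1]{BRS25}; we give it in full and keep track of degrees. The case $n=1$ of the second observation appears in \cite[Section 4]{BRS25}, where it determines one particular integral up to a constant. The interpolation itself is Newton's. No result of \cite{BR24} or \cite{BRS25} is assumed in our proofs.

\subsection{The top degree part of integrals over meromorphic strata}

Let $g,n\geq0$ with $2g+n>0$, let $d\geq-1$, and let $0\leq l_1,l_2\leq g$. For $m,a\in\ZZ^n$, set
\begin{equation}\label{eq:FU}
F(m)=\int_{\Hbar_g(-1,m,2g-1-|m|)}\psi_0^{d+1}\lambda_{l_1}\lambda_{l_2},
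\qquad
U(a)=\int_{\DR_g(0,a,-|a|)}\psi_0^{d+1}\lambda_{l_1}\lambda_{l_2}.
\end{equation}

\begin{prop}\label{prop:top}
The functions $F$ and $U$ are polynomials on $\ZZ^n$ of degree at most $2g$, and $F(m)-U(m)$ has degree less than $2g$.
\end{prop}

The proof is given in Section~\ref{sec:top}.

\subsection{Main result}

\begin{thm}[{main theorem, \cite[Theorem 1]{BRS25}}]\label{thm:main}
For all $g,n,d,l_1,l_2$ as above and all $m\in\ZZ^n$, we have
\begin{equation}\label{eq:main}
F(m)=\sum_{\substack{s\in\ZZ_{\geq0}^n\\ |s|=2g}}\big([a^s]\,U(a)\big)\,m^{\underline{s}}.
\end{equation}
In other words, $F$ is a homogeneous factorial polynomial of degree $2g$: its coefficient of $m^{\underline{s}}$ is zero for $|s|\neq2g$, and is the coefficient of $a^s$ in $U$ for $|s|=2g$.
\end{thm}

We deduce it from Proposition~\ref{prop:top} in Section~\ref{sec:main}. In the language of hierarchies, it says that the quantum Hamiltonian densities of the hierarchy of meromorphic differentials for the Hodge CohFT are the top degree parts of those of the DR hierarchy, see \cite[Section 1.4]{BRS25}.

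\begin{rem}
For $g\geq1$, one has $\int_{\DR_g(0,a,-a)}\psi_0\lambda_g\lambda_{g-1}=a^{2g}|B_{2g}|/(2g)!$, where $B_{2g}$ is the Bernoulli number \cite[Section 4.3.2]{Bur15}. Theorem~\ref{thm:main} turns this into
\[
\int_{\Hbar_g(-1,m,2g-1-m)}\psi_0\lambda_g\lambda_{g-1}=\frac{|B_{2g}|}{(2g)!}\,m^{\underline{2g}}.
\]
Thus the closed formula computed in \cite[Section 4]{BRS25}, on which the original proof depends, becomes a corollary.
\end{rem}

\subsection{Extension to other CohFTs}

The following statement was expected in \cite[Remark 1.4]{BRS25}. It is proved in Section~\ref{sec:cohft}.

\begin{thm}\label{thm:cohft}
Let $c_{g,N}\colon V^{\otimes N}\to H^*(\Mbar_{g,N},\mathbb{C})$ be a CohFT with metric $\eta$. Suppose that
\begin{equation}\label{eq:hyp}
\int_{\Hbar_h(b_1,\dots,b_p)}\lambda_j\,c_{h,p}(v_1,\dots,v_p)=0
\end{equation}
for all $h$, $j$ and $v_i\in V$ whenever $p\geq2$ and $b_1,\dots,b_p\geq0$. Then Theorem~\ref{thm:main} remains true if $\lambda_{l_2}$ is replaced in \eqref{eq:FU} by $c_{g,n+2}(v_0,\dots,v_{n+1})$, for any $v_0,\dots,v_{n+1}\in V$.
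\end{thm}

\section{Proof of Proposition~\ref{prop:top}}\label{sec:top}

\subsection{Two results on the DR cycle}

We use the two general theorems that also underlie the first stage of \cite{BRS25}.

\medskip
\noindent\textbf{(P) Polynomiality} (Pixton, with ideas of Zagier \cite{Pix}; Spelier \cite{Spe24}). \emph{For fixed $g$ and $N$, there is a polynomial $D$ in $N$ variables, of degree at most $2g$ and with coefficients in $H^{2g}(\Mbar_{g,N})$, such that $2^{-g}\mathrm{P}_g^{g,k}(A)=D(A)$ for all $k\in\ZZ$ and all $A\in\ZZ^N$ of sum $k(2g-2+N)$.}
\medskip

It matters here that one polynomial serves for all $k$. This form of the result is recorded, for instance, in \cite[Section 1.2]{CSS21}. Since the theorem of \cite{Spe24} is stated without the degree, we include a proof of (P) in Appendix~\ref{app}.

Let $m_0,\dots,m_{N-1}$ be integers of sum $2g-2$, at least one of them negative. A \emph{star graph} $(\Gamma,I)$ is a stable graph $\Gamma$ of genus $g$ with $N$ legs and a distinguished \emph{central} vertex, together with an integer $I(e)>0$ for each edge $e$, subject to the following conditions. Each edge joins the central vertex to one of the other vertices, called \emph{satellites}. Each leg with $m_i<0$ is on the central vertex. Finally, give order $m_i$ to the $i$th leg, order $I(e)-1$ to the satellite end of $e$, and order $-I(e)-1$ to its central end; then the list $m(v)$ of orders at each vertex $v$ has sum $2g(v)-2$.

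\medskip
\noindent\textbf{(S) Star graph formula} (Conjecture A of \cite[Appendix]{FP18}, proved in \cite{HS21,BHPSS23}). \emph{With $\xi_\Gamma$ the gluing map, we have}
\[
\DR^1_g(m_0,\dots,m_{N-1})=\sum_{(\Gamma,I)}\frac{\prod_e I(e)}{|\mathrm{Aut}(\Gamma,I)|}\;\xi_{\Gamma*}\Big[\prod_v\Hbar_{g(v)}(m(v))\Big].
\]

We also need three standard facts. In genus $h\geq1$, a stratum with $p$ markings, all of nonnegative order, has pure dimension $2h-2+p$ \cite{FP18}. In genus $h\geq1$, we have $\lambda_h^2=0$ \cite{Mum83}. The pull-back $\xi_\Gamma^*\Lambda(\mu)$ is the product of the classes $\Lambda(\mu)$ of the vertices.

\smallskip

To treat all $l_1,l_2$ at once, fix $d$, let $\alpha=\psi_0^{d+1}\Lambda(\mu)\Lambda(\nu)$, and define functions $\ZZ^n\to\QQ[\mu,\nu]$ by
\[
F_{g,n}(m)=\int_{\Hbar_g(-1,m,2g-1-|m|)}\alpha,\qquad
T_{g,n}(m)=\int_{\DR^1_g(-1,m,2g-1-|m|)}\alpha,
\]
\[
U_{g,n}(m)=\int_{\DR_g(0,m,-|m|)}\alpha.
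\]
Then $F$ and $U$ are the coefficients of $\mu^{l_1}\nu^{l_2}$ in $F_{g,n}$ and $U_{g,n}$. Degrees are taken in the variables $m_i$ only.

\subsection{Step 1: Removing the twist}

By (P),
\[
T_{g,n}(m)=\int_{\Mbar_{g,n+2}}\alpha\cdot D\big((0,m,-|m|)+(0,1,\dots,1,2g)\big),
\]
while $U_{g,n}(m)$ is the same integral with $D(0,m,-|m|)$. Translation by a constant vector changes $D$ only by terms of degree less than $2g$. So $T_{g,n}$ and $U_{g,n}$ are polynomials of degree at most $2g$, and
\begin{equation}\label{eq:TU}
\deg\,(T_{g,n}-U_{g,n})<2g.
\end{equation}

\subsection{Step 2: Removing the satellites}\label{sec:stars}

Expand $T_{g,n}(m)$ using (S). The leg $0$ has order $-1$, so it lies on the central vertex, and so does $\psi_0$. A satellite of genus $h$ with $p$ special points (legs and ends of edges) therefore contributes the factor
\[
\int_{\Hbar_h(b_1,\dots,b_p)}\Lambda(\mu)\Lambda(\nu),\qquad b_i\geq0,\quad \sum b_i=2h-2.
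\]
In particular $h\geq1$, and the stratum has dimension $2h-2+p$. Since $\lambda_h^2=0$, the integrand vanishes in complex degree above $2h-1$. Hence the factor is zero unless $p=1$. In that case the satellite has no leg and a single edge $e$, with $I(e)=2h-1$, whose central end has order $-2h$. Together with this edge, it contributes
\[
\gamma_h=(2h-1)\int_{\Hbar_h(2h-2)}\Lambda(\mu)\Lambda(\nu),
\]
which does not depend on $m$.

The remaining star graphs are thus specified by the genera $g_1,\dots,g_t\geq1$ of their satellites. Every choice with $g_0=g-\sum_{j\geq1}g_j\geq0$ occurs, for every $m$; the central vertex is stable because it has $n+2+t$ special points. Separating the graph with $t=0$, we obtain, for all $m\in\ZZ^n$,
\begin{equation}\label{eq:rec}
T_{g,n}(m)=F_{g,n}(m)+\sum_{t\geq1}\ \sum_{\substack{g_0+\dots+g_t=g\\ g_0\geq0,\ g_1,\dots,g_t\geq1}}\frac{\gamma_{g_1}\cdots\gamma_{g_t}}{t!}\,F_{g_0,n+t}(m,-2g_1,\dots,-2g_t).
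\end{equation}
The double sum is finite, involves only genera $g_0\leq g-1$, and is empty for $g=0$. By induction on $g$, for all $n$ simultaneously, it follows that $F_{g,n}$ is a polynomial of degree at most $2g$ and that
\[
\deg\,(T_{g,n}-F_{g,n})\leq2g-2.
\]
Together with \eqref{eq:TU}, this proves Proposition~\ref{prop:top}.\qed

\section{Proof of the main theorem}\label{sec:main}

By Proposition~\ref{prop:top}, we may write
\[
F(m)=\sum_{|s|\leq2g}f_s\,m^{\underline{s}}.
\]
The part of degree $2g$ of this polynomial is $\sum_{|s|=2g}f_s\,m^s$, and by the same proposition it is that of $U$. Hence $f_s=[a^s]\,U(a)$ for $|s|=2g$.

Suppose that $f_s\neq0$ for some $s$ with $|s|<2g$, and choose such an $s$ with $|s|$ minimal. The falling factorial $m^{\underline{s'}}$ vanishes at $m=s$ unless $s'_i\leq s_i$ for all $i$. By minimality,
\[
F(s)=s!\,f_s\neq0.
\]
But $F(s)$ is an integral over $\Hbar_g(-1,s_1,\dots,s_n,2g-1-|s|)$, where all orders except the first are nonnegative. A differential with these orders would have a single pole, which is simple. This contradicts the residue theorem, so the stratum is empty and $F(s)=0$. Therefore $f_s=0$ for all $|s|<2g$, and \eqref{eq:main} is proved.\qed

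\section{Proof of Theorem~\ref{thm:cohft}}\label{sec:cohft}

Take $\alpha=\psi_0^{d+1}\Lambda(\mu)\,c_{g,n+2}(v_0,\dots,v_{n+1})$. Step 1 and Section~\ref{sec:main} make no use of the form of the integrand, so only Step 2 needs checking.

By the gluing axioms, $\xi_\Gamma^*\alpha$ is a sum of products of classes on the vertices of $\Gamma$. Assumption \eqref{eq:hyp} eliminates every graph having a satellite with $p\geq2$. A satellite of genus $h$ with $p=1$, together with its edge, has the effect of inserting at the central end of that edge the vector $\gamma_h\in V[\mu]$ defined by
\[
\eta(\gamma_h,v)=(2h-1)\int_{\Hbar_h(2h-2)}\Lambda(\mu)\,c_{h,1}(v),\qquad v\in V.
\]
So \eqref{eq:rec} holds with the $\gamma_{g_j}$ read as insertions at the $t$ new markings. They do not depend on $m$, and the induction on $g$, now for all $n$ and all insertions simultaneously, gives the same degree bounds.\qed

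\appendix

\section{The degree of Pixton's polynomial}\label{app}

For completeness we derive the known statement (P) from \cite{JPPZ17}. The idea of shifting the weight of one edge is Spelier's \cite[Section 4]{Spe24}. We shift by one unit and argue by induction on the degree.

Let $G$ be a connected graph with vertex set $V(G)$, set of oriented edges $E$, and first Betti number $h^1(G)$. Let $\partial\colon\ZZ^E\to\ZZ^{V(G)}$ send an edge to its head minus its tail. Its image $L$ is the lattice of vectors of sum zero. For $b\in L$ and $Q\in\QQ[w_e:e\in E]$, put
\[
S_G^r(Q;b)=r^{-h^1(G)}\sum_{\substack{w\in\{0,\dots,r-1\}^E\\ \partial w\equiv b\ (\mathrm{mod}\ r)}}Q(w).
\]
For large $r$ this is a polynomial in $r$ \cite[Proposition $3''$]{JPPZ17}; this is the fact that makes Pixton's class well defined. Let $S_G(Q;b)$ be its constant term.

\begin{lem}\label{lem:sum}
The function $b\mapsto S_G(Q;b)$ is a polynomial on $L$ of degree at most $\deg Q$.
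\end{lem}

\begin{proof}
We use induction on $\deg Q$, for all $G$ simultaneously. The sum has $r^{h^1(G)}$ terms, which settles the case of constant $Q$. In general, fix an edge $e$, write $Q=\sum_j w_e^jQ_j$ with $Q_j$ independent of $w_e$, and let $Q^+$ be obtained from $Q$ by substituting $w_e+1$ for $w_e$. Adding $1$ to $w_e$ turns the solutions of the congruence for $b$ into those for $b+\partial e$, except that $w_e$ now lies in $\{1,\dots,r\}$. Correcting the value $r$ to $0$ gives
\[
S^r_G(Q;b+\partial e)=S^r_G(Q^+;b)-R(r),\qquad R(r)=\sum_{j\geq1}r^{j-h^1(G)}\sum_{w'}Q_j(w'),
\]
where $w'$ runs over the elements of $\{0,\dots,r-1\}^{E\setminus\{e\}}$ with $\partial w'\equiv b+\partial e$.

If $G\setminus e$ is connected, its Betti number is $h^1(G)-1$, and the constant term of $R$ is $S_{G\setminus e}(Q_1;b+\partial e)$. Otherwise $G\setminus e$ has two components $G_1,G_2$, whose Betti numbers add up to $h^1(G)$. For large $r$, the expression $r^{-h^1(G)}\sum_{w'}Q_j(w')$ is then zero if $b+\partial e$ has nonzero sum on $G_1$, and is a linear combination of products $S^r_{G_1}S^r_{G_2}$ if that sum is zero. Either way it is a polynomial in $r$, so the constant term of $R$ vanishes.

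Both $Q^+-Q$ and $Q_1$ have degree less than $\deg Q$. By induction, $S_G(Q;b+\partial e)-S_G(Q;b)$ is therefore a polynomial in $b$ of degree less than $\deg Q$. The vectors $\partial e$, for $e$ in a spanning tree, form a basis of $L$. Summing these differences one coordinate at a time proves the lemma.
\end{proof}

\begin{proof}[Proof of (P)]
Orient the edges of each stable graph $\Gamma$. By definition, $\mathrm{P}_g^{g,k}(A)$ is the constant term in $r$ of the part of complex degree $g$ of
\[
\sum_\Gamma\frac{r^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\sum_{\partial w\equiv b}\xi_{\Gamma*}\Bigg[\prod_v\exp\big(-k^2\kappa_1(v)\big)\prod_i\exp\big(A_i^2\psi_i\big)\prod_{e}\frac{1-\exp\big(-w_e(r-w_e)\Psi_e\big)}{\Psi_e}\Bigg].
\]
Here $0\leq w_e<r$, the class $\Psi_e$ is the sum of the $\psi$-classes at the two ends of $e$, and, for a vertex $v$ of valence $N(v)$,
\[
b_v=k\big(2g(v)-2+N(v)\big)-\sum_{i\text{ at }v}A_i.
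\]
Note that $k=|A|/(2g-2+N)$ and $b$ are linear in $A$. Expanding the bracket, each term of degree $g$ is a fixed class multiplied by
\[
M(k,A)\prod_e\big(w_e(r-w_e)\big)^{j_e},
\]
where $M$ is a monomial and $\deg M+2\sum_e j_e=2g$. Since the sums $S^r_\Gamma$ are polynomial in $r$, the multiples of $r$ in this product do not affect the constant term. The coefficient of the fixed class is thus $M(k,A)\,S_\Gamma\big(\prod_e(-w_e^2)^{j_e};b\big)$. By Lemma~\ref{lem:sum}, this is a polynomial in $A$ of degree at most $2g$.
\end{proof}

\end{document}
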